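\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dev}{dev}

\title{The Hyde--Lodha groups have exponential Dehn function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the finitely presented simple left-orderable groups of Hyde and Lodha, along with a larger family of twisted lifts of Higman--Thompson groups, have exponential Dehn function.
\end{abstract}

\maketitle

\section{Introduction}

In 2023 Hyde and Lodha \cite{HL} constructed the first finitely presented simple groups of orientation-preserving homeomorphisms of the real line. For each $n\geq2$ they define a group $\Gamma_n$ of piecewise linear maps commuting with the integer translations, and they prove that its commutator subgroup $Q_n$ is simple and of type $F_\infty$.

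These groups are close relatives of Thompson's groups. The stabilizer of $0$ in $\Gamma_n$ is the Higman--Thompson group $F_{n(n+1)}$, and $\Gamma_n$ resembles the lift to the line of the circle group $T_{n(n+1)}$. The difference is that a slope is multiplied by $n$ every time a point is moved past an integer.

Once a group is known to be finitely presented, one would like to know how many relations it takes to contract a loop of length $N$ in its Cayley graph. The answer is the Dehn function, a quasi-isometry invariant which controls much of the geometry of the group. It is at most quadratic for automatic groups and for CAT(0) groups, and it is polynomially bounded if all asymptotic cones are simply connected \cite{Epstein,Gromov}.

The classical Thompson groups have small Dehn functions. Guba \cite{Guba} obtained a quadratic bound for $F$, Zhang \cite{Zhang} for all the groups $F_n$, and Migliorini \cite{Migliorini} for all the groups $T_n$. For $V$ there is a polynomial bound of degree six, due to Lorrain \cite{Lorrain}, and Weis \cite{Weis} has proved polynomial bounds in higher dimensions for the three families. In the other direction, Zaremsky \cite{Zaremsky} found finitely presented simple groups, which have torsion, whose Dehn functions are at least exponential. For the Hyde--Lodha groups we are not aware of any previous estimate beyond the quadratic lower bound that holds for all non-hyperbolic groups.

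Here we determine their Dehn function.

\begin{maintheorem}\label{thm:A}
For every $n\geq 2$, the groups $\Gamma_n$ and $Q_n$ have exponential Dehn function.
\end{maintheorem}

In particular $Q_n$ is neither automatic nor CAT(0), it is not quasi-isometric to $F$, $T$ or $V$, and it has an asymptotic cone that is not simply connected.

The numbers $n(n+1)$ and $n$ can be replaced by an integer $\eta\geq2$ and a positive unit $\lambda$ of $\ZZ[1/\eta]$. This gives a group $\Gamma(\eta,\lambda)$, see Definition~\ref{def:gamma}, and $\Gamma_n=\Gamma(n(n+1),n)$. Theorem~\ref{thm:A} is a special case of the following.

\begin{maintheorem}\label{thm:B}
Suppose that $\lambda$ is not a rational power of $\eta$. Then every subgroup of $\Gamma(\eta,\lambda)$ that contains the commutator subgroup is finitely presented and has exponential Dehn function.
\end{maintheorem}

Some assumption on $\lambda$ is needed. The group $\Gamma(\eta,1)$ is a central extension of $T_\eta$ with bounded Euler class, so it is quasi-isometric to $T_\eta\times\ZZ$ by \cite{Gersten}, and its Dehn function is quadratic by \cite{Migliorini}.

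\subsection{Strategy of the proof}

Up to finite index, $\Gamma=\Gamma(\eta,\lambda)$ is generated by the stabilizer $H\cong F_\eta$ of $0$ and one more element $c$. A loop in the Cayley graph determines a closed sequence of points in the orbit of $0$, with consecutive points at distance less than $1$. We contract the loop by repeatedly deleting the largest point. This makes Brown's method for finding presentations \cite{Brown84} quantitative. Each deletion is carried out as in Migliorini's treatment of triangular loops in $T$ \cite{Migliorini}: we split an element of $H$ into two factors that can be moved through $c$, separated by a fixed element. No new points are ever created, so all denominators that occur have linearly many digits. The words in $H$ then have at most exponential length, and Zhang's theorem gives an exponential bound on the area.

The commutator subgroup may have infinite index. To reach it we push fillings into the kernel of a map to $\ZZ^r$, a technique of Gersten and Short \cite{GerstenShort}, used for Bestvina--Brady groups in \cite{Dison,ABDDY}. The cost is polynomial because the map has sections with arbitrarily small support.

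For the lower bound we look at the affine germ of an element at a point $x$. Two primes $p$ and $q$ dividing $\eta$ give two functions of this germ, and with them a signed area $I_x$ for every loop. A relation can contribute to $I_x$ only if the derivative at $x$ is divisible by large powers of both primes. This forces the derivative to be exponentially large, which can only happen for an exponentially small set of points $x$. On the other hand, we construct a short loop with $I_x=1$ on a fixed interval. The loop is modelled on the classical hard loops in Sol and $\mathrm{SL}_3(\ZZ)$ \cite{Epstein}. The incompatibility between different primes is also behind Wladis's theorem that $F$ is exponentially distorted in Thompson--Stein groups \cite{Wladis}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} introduces the groups and proves two estimates for $F_\eta$. The upper bound is established for $\Gamma$ in Section~\ref{sec:upper}, and extended to its coabelian subgroups in Section~\ref{sec:coabelian}. The lower bound, which is the only place where the assumption on $\lambda$ is used, occupies Section~\ref{sec:lower}. Section~\ref{sec:remarks} collects some consequences and questions.

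\section{Preliminaries}\label{sec:prelim}

Let $G=\langle S\mid R\rangle$ be a finite presentation. If a word $w$ represents the identity, $\Area(w)$ is the least number of conjugates of relators and their inverses whose product is freely equal to $w$. The Dehn function $\delta_G(N)$ is the largest area of such a word of length at most $N$. We write $f\preccurlyeq g$ if $f(N)\leq Cg(CN+C)+CN+C$ for some constant $C$, and $f\asymp g$ if also $g\preccurlyeq f$. Up to $\asymp$, the Dehn function does not depend on the presentation and does not change when passing to a subgroup of finite index. It is \emph{exponential} if $\delta_G(N)\asymp 2^N$.

Maps are composed from right to left. Fix an integer $\eta\geq2$, and put
\[
A=\ZZ[1/\eta],\qquad A_m=\eta^{-m}\ZZ\quad(m\geq0).
\]
Let $\lambda$ be a positive unit of $A$.

\begin{definition}\label{def:gamma}
The group $\Gamma=\Gamma(\eta,\lambda)$ consists of the increasing piecewise linear homeomorphisms $g$ of $\RR$ with breakpoints in $A$ such that $g(A)=A$, $g(x+1)=g(x)+1$ for all $x$, and
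\[
g'(x)\in\lambda^{\lfloor g(x)\rfloor-\lfloor x\rfloor}\,\eta^{\ZZ}\qquad\text{for all }x\notin A.
\]
\end{definition}

For $\eta=n(n+1)$ and $\lambda=n$ this is the group $\Gamma_n$ of \cite{HL}, since $n^i(n+1)^j=\lambda^{i-j}\eta^j$.

We say that $g$ is \emph{supported in} an interval $U$ if it is the identity outside $U+\ZZ$. The stabilizer $H$ of $0$ fixes every integer, and restriction to $[0,1]$ identifies it with the Higman--Thompson group $F_\eta$. For $a<b$ in $A\cap[0,1]$, let $H[a,b]\leq H$ be the subgroup of elements supported in $[a,b]$.

\begin{theorem}[Zhang \cite{Zhang}]\label{thm:zhang}
The group $F_\eta$ is finitely presented and has quadratic Dehn function.
\end{theorem}

We measure elements by the size of the denominators they introduce. The \emph{complexity} $\kappa(g)$ of $g\in\Gamma$ is the least $M\geq0$ such that both $g$ and $g^{-1}$ have all their breakpoints in $A_M$ and send $A_m$ into $A_{m+M}$ for every $m\geq0$. It is finite because $g$ has finitely many affine pieces modulo $\ZZ$. A breakpoint of $fg$ is either a breakpoint of $g$ or the image under $g^{-1}$ of a breakpoint of $f$, so
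\[
\kappa(g^{-1})=\kappa(g),\qquad \kappa(fg)\leq\kappa(f)+\kappa(g).
\]

Call a map between intervals \emph{$\eta$-PL} if it is an increasing piecewise linear homeomorphism with slopes in $\eta^\ZZ$ and breakpoints in $A$, and it sends points of $A$ to points of $A$. An interval $[j\eta^{-m},(j+1)\eta^{-m}]$ is \emph{standard of level $m$}. Let $\theta\colon A\to\ZZ/(\eta-1)$ be the ring homomorphism with $\theta(1/\eta)=1$. Since $\theta(\eta)=1$, an $\eta$-PL map preserves $\theta(y-x)$ for all $x,y\in A$. The converse is well known \cite{BieriStrebel}; we need it with an estimate, similar to the one for $F_\eta$ in \cite{Migliorini}.

\begin{lemma}\label{lem:transitive}
Let $a<b$ and $a'<b'$ be points of $A_M\cap[0,1]$ with $\theta(b-a)=\theta(b'-a')$. Then there is an $\eta$-PL map from $[a,b]$ onto $[a',b']$. Moreover, given two increasing tuples $(a_i)$ and $(a_i')$ in $A_M\cap(0,1)$ with $\theta(a_i)=\theta(a_i')$ for all $i$, there is $h\in H$ with $h(a_i)=a_i'$ and $\kappa(h)\leq 6M+4$.
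\end{lemma}

\begin{proof}
Each of the two intervals is the union of the maximal standard intervals that it contains. There are at most $2(\eta-1)(M+1)$ of these, all of level at most $M$. The length of a standard interval has image $1$ under $\theta$, so the two counts agree modulo $\eta-1$. Splitting a standard interval into $\eta$ equal parts raises the count by $\eta-1$. After at most $2(M+1)$ splittings the counts are equal, and all levels are at most $3M+2$. We match the pieces in order by affine maps.

For the second statement, do this on each of the intervals into which the tuple cuts $[0,1]$. An affine map between standard intervals of level at most $L$ sends $A_m$ into $A_{m+2L}$, which gives the estimate.
\end{proof}

Each fibre of $\theta$ is dense in $\RR$. Hence the $H$-orbit of any point of $A\cap(0,1)$ is dense in $(0,1)$, and $H$ can move any compact subinterval of $(0,1)$ into any nonempty open one.

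\begin{lemma}\label{lem:length}
The group $H[a,b]$ is finitely generated, and there is a constant $C$ such that every $h\in H[a,b]$ has word length at most $2^{C(\kappa(h)+1)}$ in $H[a,b]$.
\end{lemma}

\begin{proof}
Choose $m_0$ with $a,b\in A_{m_0}$. By a \emph{subdivision} we mean a partition of $[a,b]$ obtained from the partition into standard intervals of level $m_0$ by repeatedly splitting an interval into $\eta$ equal parts.

We recall the usual generators \cite{Brown87}. Let $R_L$ be the subdivision obtained by splitting the last interval $L$ times. If $P$ is obtained by $L$ splittings, let $[P]\in H[a,b]$ send the intervals of $R_L$ affinely, and in order, to those of $P$. Number the intervals from $0$. Let $x_i=[P]$, where $P$ is obtained from $R_L$ by splitting its $i$-th interval and $L$ is so large that this is not the last one. Splitting the last interval of a subdivision $P$ does not change $[P]$, and splitting any other interval, say the $i$-th, replaces $[P]$ by $[P]x_i$. Performing two splittings in both orders gives $x_0^{-1}x_jx_0=x_{j+\eta-1}$ for $j\geq1$. So $x_i$ has length at most $2i+1$ in $x_0,\dots,x_{\eta-1}$.

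Now let $M=\max\{\kappa(h),m_0\}$. On a standard interval $[y,y+\eta^{-M}]$ the map $h$ is affine, with slope $\eta^k$ say. Both endpoints are sent into $A_{2M}$, so $k\geq-M$, and the same argument for $h^{-1}$ gives $k\leq M$. Since $h(y)\in A_{2M}\subseteq A_{3M-k}$, every standard interval of level $3M$ in $[y,y+\eta^{-M}]$ is sent to a standard interval of level $3M-k\geq m_0$. Therefore $h=[P'][P]^{-1}$ for two subdivisions with at most $\eta^{3M}$ intervals. Each of $[P]$ and $[P']$ is a product of at most $\eta^{3M}$ elements $x_i$ with $i\leq\eta^{3M}$, and the estimate follows.
\end{proof}

Finally, we straighten the slopes by a change of coordinates; for $\Gamma_n$ this is essentially the alternative action described in the introduction of \cite{HL}. Let $\dev\colon\RR\to\RR$ be the continuous increasing map that fixes $0$ and has slope $\lambda^{-j}$ on $[j,j+1]$. The condition on slopes in Definition~\ref{def:gamma} says exactly that $\dev\circ g\circ\dev^{-1}$ is $\eta$-PL. Hence
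\[
\tau(g)=\theta\bigl(\dev(g(x))-\dev(x)\bigr)
\]
does not depend on $x\in A$, and $\tau\colon\Gamma\to\ZZ/(\eta-1)$ is a homomorphism. Its kernel $\Gamma^0$ has finite index, and it contains every element that fixes a point of $A$.

\section{An isoperimetric inequality for $\Gamma$}\label{sec:upper}

Take an $\eta$-PL homeomorphism of a short interval around $0$ that moves $0$ to the right. Conjugating it by $\dev$ and extending periodically, we obtain an element $c\in\Gamma^0$ that is supported in a short interval around $0$ and satisfies
\[
0<\omega_1<\omega_2<1,\qquad\text{where }\omega_i=c^i(0).
\]
Let $\Omega\subset A$ be the $\Gamma^0$-orbit of $\omega_0=0$. As $\dev$ is the identity on $[0,1]$, the map $\theta$ vanishes on $\Omega\cap(0,1)$.

\begin{lemma}\label{lem:generation}
The set $\Omega$ is dense in $\RR$, and $\Gamma^0$ is generated by $H$ and $c$.
\end{lemma}

\begin{proof}
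If $\Omega$ meets an interval $(j,j+1)$, then it is dense in it, because it is $H$-invariant. Applying $c$ to points close to $j+1$, and $c^{-1}$ to points close to $j$, we see that it also meets the two adjacent intervals. Since $\omega_1\in(0,1)$, the set $\Omega$ is dense.

If $g\in\Gamma^0$ and $g(0)\in(0,1)$, Lemma~\ref{lem:transitive} gives $h\in H$ with $h(\omega_1)=g(0)$, so $g\in hcH$. Consequently, if $f,g\in\Gamma^0$ satisfy $0<|f(0)-g(0)|<1$, then $f^{-1}g\in Hc^{\pm1}H$. By density, any point of $\Omega$ is reached from $0$ by finitely many such steps.
\end{proof}

\begin{lemma}\label{lem:frame}
There is a constant $C_1$ with the following property. Let $v_0<v_1<v_2<v_0+1$ be points of $\Omega\cap A_M$, and suppose that $v_0=g(0)$ for some $g\in\Gamma^0$ with $\kappa(g)\leq M$. Then there is $f\in\Gamma^0$ such that $f(\omega_i)=v_i$ for $i=0,1,2$ and $\kappa(f)\leq C_1(M+1)$.
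\end{lemma}

\begin{proof}
The points $g^{-1}(v_1)<g^{-1}(v_2)$ lie in $\Omega\cap(0,1)\cap A_{2M}$. By Lemma~\ref{lem:transitive}, some $h\in H$ of complexity $O(M+1)$ sends $\omega_1$ and $\omega_2$ to them. Take $f=gh$.
\end{proof}

We can now write down a presentation. Let
\[
E=\{h\in H: h(\omega_1)=\omega_1\}=H[0,\omega_1]\times H[\omega_1,1].
\]
The two components of $e\in E$ have complexity at most $\kappa(e)+O(1)$. By Lemma~\ref{lem:length}, the group $E$ has a finite generating set $S_E$, and $e$ has length $2^{O(\kappa(e)+1)}$ with respect to it. The element $\bar e=c^{-1}ec$ fixes $0$, so it lies in $H$. Choose $y\in H$ with $y(\omega_1)=\omega_2$, and note that $k=c^{-1}y^{-1}c^2$ also lies in $H$.

Let $S_H$ be a finite generating set of $H$ that contains $y$, $k$, and both $e$ and $\bar e$ for all $e\in S_E$. On the generators $S_H\cup\{c\}$ consider the following relations:
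\begin{enumerate}
\item the relations of a finite presentation of $H$ on $S_H$;
\item $c\,\bar e=e\,c$, for $e\in S_E$;
\item $c\,k\,c^{-1}=y^{-1}c$.
\end{enumerate}

\begin{proposition}\label{prop:upper}
These relations present $\Gamma^0$, and $\delta_{\Gamma^0}(N)\preccurlyeq2^N$.
\end{proposition}

\begin{proof}
Let $w$ be a word of length $N\geq1$ representing the identity, viewed as a loop in the Cayley graph. Let $C_0$ bound the complexity of the generators. The vertices $g$ of the loop satisfy $\kappa(g)\leq C_0N$, so the points $g(0)$ form a set $\Omega_w\subset\Omega\cap A_{C_0N}$. Put $M=C_1(C_0N+1)+C_0N$.

Call a loop \emph{tame} if the following hold: the endpoints $g$ of its $c$-edges satisfy $\kappa(g)\leq M$ and $g(0)\in\Omega_w$, and between consecutive $c$-edges it reads a shortest word in $S_H$. By Lemma~\ref{lem:length} these words have length $2^{O(N)}$. Call a modification of a loop \emph{cheap} if it uses $2^{O(N)}$ relations. All implied constants are independent of $w$. By Theorem~\ref{thm:zhang}, it is cheap to replace a word in $S_H$ of length $2^{O(N)}$ by another such word representing the same element. In particular $w$ can be made tame cheaply.

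It suffices to show that, if a tame loop has a $c$-edge, then it can be cheaply turned into a tame loop with fewer $c$-edges. Indeed, this can be repeated at most $N$ times, and the last loop is a word in $S_H$ of length $2^{O(N)}$.

The number $g(0)$ is constant along edges labelled by $S_H$. Along an edge from $g$ to $gc$ it increases from $g(0)$ to $g(\omega_1)$, which is less than $g(0)+1$. Let $v$ be its maximum on the loop. Around a place where the maximum is attained the loop reads $chc^{-1}$ with $h\in H$. This subword leads from a vertex $g$ to a vertex $g_*$ such that
\[
g(\omega_1)=g_*(\omega_1)=v,\qquad u:=g(0)\in(v-1,v),\qquad u_*:=g_*(0)\in(v-1,v).
\]

Suppose first that $u=u_*$. Then $e=g^{-1}g_*$ lies in $E$, it has complexity at most $2M$, and $h=\bar e$. Write $e$ as a shortest word in $S_E$, and replace $h$ by the corresponding word in the barred generators. Applying (2) once for each letter turns $chc^{-1}$ into $e$. All this is cheap, and it removes two $c$-edges.

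Otherwise, after possibly reversing the loop, we have $u<u_*$. Some vertex of the original loop $w$ sends $0$ to $u$. So Lemma~\ref{lem:frame} provides $f\in\Gamma^0$ with
\[
f(0)=u,\qquad f(\omega_1)=u_*,\qquad f(\omega_2)=v,\qquad \kappa(f),\kappa(fc)\leq M.
\]
The elements $e_1=g^{-1}fy$ and $e_2=(fc)^{-1}g_*$ fix both $0$ and $\omega_1$. Thus they lie in $E$, and their complexity is $O(N)$. We have $chc^{-1}=g^{-1}g_*=e_1y^{-1}ce_2$, that is, $h=\bar e_1k\bar e_2$. Writing $e_1$ and $e_2$ as shortest words in $S_E$, we perform the cheap modifications
\[
c\,h\,c^{-1}\ \overset{(1)}{\longrightarrow}\ c\,\bar e_1\,k\,\bar e_2\,c^{-1}\ \overset{(2)}{\longrightarrow}\ e_1\,c\,k\,c^{-1}\,e_2\ \overset{(3)}{\longrightarrow}\ e_1\,y^{-1}\,c\,e_2 .
\]
Two $c$-edges have been replaced by one, which leads from $ge_1y^{-1}=f$ to $fc$. Its endpoints have complexity at most $M$ and send $0$ to $u,u_*\in\Omega_w$.

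In both cases the loop becomes tame again after shortening the words in $S_H$, which is cheap.
\end{proof}

\section{Coabelian subgroups}\label{sec:coabelian}

The abelianization of $\Gamma^0$ is visible on every interval, in the following sense.

\begin{lemma}\label{lem:local}
Let $U$ be a nonempty open interval. Every coset of $[\Gamma^0,\Gamma^0]$ in $\Gamma^0$ contains an element supported in $U$.
\end{lemma}

\begin{proof}
In the notation of the proof of Lemma~\ref{lem:length}, the group $H$ is generated by $x_1,\dots,x_{\eta-1}$, which are the identity just to the right of $0$, and by $x_0x_1^{-1}$, which is the identity just to the left of $1$. So, by Lemma~\ref{lem:generation}, $\Gamma^0$ is generated by elements each of which is supported in a closed interval $I$ of length less than $1$. It suffices to conjugate such an element to one supported in $U$.

As $\Omega$ is dense, there is $g\in\Gamma^0$ with $g(0)\notin I+\ZZ$. Then $g^{-1}(I)$ contains no integer, so an element of $H$ moves it into $U+\ZZ$.
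\end{proof}

\begin{proposition}\label{prop:kernel}
The kernel $K$ of an epimorphism $\chi\colon\Gamma^0\to\ZZ^r$ is finitely presented, and $\delta_K(N)\preccurlyeq2^N$.
\end{proposition}

\begin{proof}
Fix a finite presentation of $\Gamma^0$ with generating set $S$, and give $K$ the restriction of the word metric. We work with paths in $K$ whose steps have bounded length, and we measure the area of a loop by cutting it into loops of bounded length. All bounds depend only on the finitely many choices made below. At the end we may therefore take the sufficiently short elements of $K$ as generators, and the sufficiently short relations among them as relators.

A \emph{section} is a homomorphism $\sigma\colon\ZZ^r\to\Gamma^0$ with $\chi\circ\sigma=\mathrm{id}$. For $q\in\Gamma^0$, the conjugate ${}^q\sigma=q\sigma q^{-1}$ is again a section. Applying Lemma~\ref{lem:local} to $r$ disjoint subintervals, we see that every nonempty open interval supports a section.

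Let $P\subset\Gamma^0$ be the finite set of elements represented by prefixes of the relators. Choose a section $\zeta$, and for each $s\in S$ a section $\sigma_s$ whose support is disjoint from those of $\zeta$ and ${}^s\zeta$. We take all these supports so short that the supports of the conjugates ${}^q\zeta$ and ${}^q\sigma_s$, for $q\in P$ and $s\in S$, miss a common open interval. A section $\sigma_\infty$ supported in that interval commutes with all of these conjugates.

For $g\in\Gamma^0$ and a section $\sigma$, put $g_\sigma=g\,\sigma(-\chi(g))\in K$. If $\sigma$ and $\sigma'$ commute, let $\gamma(g;\sigma,\sigma')$ be the path from $g_\sigma$ to $g_{\sigma'}$ with vertices
\[
g\,\sigma(a-\chi(g))\,\sigma'(-a).
\]
Here $a$ runs along the lattice path from $0$ to $\chi(g)$ that adjusts the coordinates one after the other. Write $\rho(g)=1+\|\chi(g)\|_1$. For sections taken from a fixed finite set we have two estimates.
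\begin{itemize}
\item[(a)] If $\sigma,\sigma',\sigma''$ commute pairwise, a triangle of such paths with corners $g_\sigma,g_{\sigma'},g_{\sigma''}$ has area $O(\rho(g)^2)$. Indeed, it is the image of a loop of length $O(\rho(g))$ in $\ZZ^r\times\ZZ^r$ under the Lipschitz map
\[
(a,a')\mapsto g\,\sigma(a+a'-\chi(g))\,\sigma'(-a)\,\sigma''(-a')\in K.
\]
\item[(b)] For $q\in P$, the paths $\gamma(gq;\sigma,\sigma')$ and $\gamma(g;{}^q\sigma,{}^q\sigma')$ stay at bounded distance from each other, so the strip between them has area $O(\rho(g))$. This is because $\chi(gq)-\chi(g)$ is bounded and
\[
gq\,\sigma(a)\,\sigma'(a')=g\,{}^q\sigma(a)\,{}^q\sigma'(a')\,q .
\]
\end{itemize}

We push the Cayley graph of $\Gamma^0$ into $K$ as follows. A vertex $g$ is sent to $g_\zeta$. The edge from $g$ to $gs$ is sent to the path $\gamma(g;\zeta,\sigma_s)\,\gamma(g;\sigma_s,{}^s\zeta)$, followed by the bounded step from its endpoint $g_{{}^s\zeta}$ to $(gs)_\zeta=g_{{}^s\zeta}\,s\,\zeta(-\chi(s))$. This map is the identity on $K$, so $K$ is generated by elements of bounded length.

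Consider a $2$-cell based at $g$. By (b), at a cost of $O(\rho(g))$ its pushed boundary can be replaced by a closed concatenation of boundedly many paths $\gamma(g;\sigma,\sigma')^{\pm1}$, in which $\sigma$ and $\sigma'$ commute with $\sigma_\infty$. Joining each corner to $g_{\sigma_\infty}$ and applying (a), we see that the pushed boundary has area $O(\rho(g)^2)$.

Now take a loop of length $N$ in $K$. Expanding its steps in the generators $S$ gives a loop of length $O(N)$ in $\Gamma^0$ along which $\chi$ is bounded. The push of this loop differs from the original one by area $O(N)$. By Proposition~\ref{prop:upper}, the expanded loop bounds a van Kampen diagram with $2^{O(N)}$ cells. Every vertex $g$ of the diagram is within distance $2^{O(N)}$ of the boundary, so $\rho(g)\leq2^{O(N)}$. Pushing all the cells gives a filling in $K$ of area $2^{O(N)}$.
\end{proof}

Let $G$ be a subgroup with $[\Gamma,\Gamma]\leq G\leq\Gamma$. Then $G\cap\Gamma^0$ has finite index in $G$, and $\Gamma^0/(G\cap\Gamma^0)$ is a finitely generated abelian group. Dividing out its torsion, we see that $G\cap\Gamma^0$ has finite index in a kernel $K$ as above. Hence $G$ is finitely presented and $\delta_G(N)\preccurlyeq2^N$.

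\section{Loops of exponential area}\label{sec:lower}

From now on $\lambda$ is not a rational power of $\eta$, and $[\Gamma,\Gamma]\leq G\leq\Gamma$.

For a prime $p$ dividing $\eta$, let $\nu_p\colon\QQ\to\QQ\cup\{\infty\}$ be the $p$-adic valuation, rescaled so that $\nu_p(\eta)=1$. Comparing the prime factorizations of $\lambda$ and $\eta$ shows that $\log_\eta\lambda$ is an average, with positive weights, of the numbers $\nu_p(\lambda)$. By assumption these numbers are not all equal. So we can fix primes $p$ and $q$ dividing $\eta$ such that
\[
\alpha:=\nu_p(\lambda)-\log_\eta\lambda>0,\qquad \beta:=\log_\eta\lambda-\nu_q(\lambda)>0.
\]
For every slope $s\in\lambda^j\eta^\ZZ$ we then have
\begin{equation}\label{eq:slopes}
\nu_p(s)=\log_\eta s+j\alpha,\qquad \nu_q(s)=\log_\eta s-j\beta.
\end{equation}
In particular
\begin{equation}\label{eq:min}
\log_\eta s\geq\min\{\nu_p(s),\nu_q(s)\}.
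\end{equation}

\subsection{A signed area}

Fix a finite presentation of $G$. In this section the edges of the Cayley graph join $g$ to $fg$, where $f$ is a generator, so words are read from right to left.

Let $k$ be a positive integer. For $x\notin A$ and $g\in G$, the map $g$ agrees near $x$ with an affine map $t\mapsto st+\mu$. We set $\xi_x(g)=-\mu/s$ and
\[
\varphi_x(g)=\begin{cases}1&\text{if }\nu_p(\xi_x(g))\geq-k,\\0&\text{otherwise,}\end{cases}
\qquad
\psi_x(g)=\begin{cases}1&\text{if }\nu_q(\xi_x(g))\geq-k,\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:edge}
There is a constant $B$, independent of $k$, such that the following holds for all $x\notin A$, all $g\in G$, and all $f$ among the generators and their inverses. If $\nu_p(g'(x))\leq k-B$ then $\varphi_x(fg)=\varphi_x(g)$, and if $\nu_q(g'(x))\leq k-B$ then $\psi_x(fg)=\psi_x(g)$.
\end{lemma}

\begin{proof}
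Write $t\mapsto s_1t+\mu_1$ for the germ of $f$ at $g(x)$. There are finitely many possibilities for $s_1$, and by periodicity $\mu_1$ has bounded denominator. Hence $\nu_p(\mu_1/s_1)\geq-B$ and $\nu_q(\mu_1/s_1)\geq-B$ for some constant $B$. The claim follows from the identity
\[
\xi_x(fg)-\xi_x(g)=-\frac{\mu_1}{s_1\,g'(x)},
\]
since the conditions $\nu_p\geq-k$ and $\nu_q\geq-k$ define subgroups of $\QQ$.
\end{proof}

For a loop $w$ with vertices $g_0,g_1,\dots,g_n=g_0$, define
\[
I_x(w)=\sum_{i=0}^{n-1}\frac{\varphi_x(g_i)+\varphi_x(g_{i+1})}{2}\,\bigl(\psi_x(g_{i+1})-\psi_x(g_i)\bigr).
\]

\begin{proposition}\label{prop:area}
There is $\varepsilon>0$, independent of $k$, such that every loop $w$ satisfies
\[
\Area(w)\geq\varepsilon\,\eta^k\int_0^1|I_x(w)|\,dx .
\]
\end{proposition}

\begin{proof}
The contribution of an edge changes sign when the edge is reversed. So $I_x(w)$ is the sum of the values of $I_x$ on the boundaries of the cells of any van Kampen diagram for $w$. It suffices to show that $\int_0^1|I_x(R)|\,dx=O(\eta^{-k})$ whenever $R$ is the boundary of a cell.

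The numbers $|I_x(R)|$ are bounded by the length of the longest relator, and $I_x(R)=0$ if one of $\varphi_x$ and $\psi_x$ is constant on $R$. Fix a vertex $g$ of $R$, and suppose that $I_x(R)\neq0$. The valuations of the derivative at $x$ change by a bounded amount along $R$. By Lemma~\ref{lem:edge}, both $\nu_p(g'(x))$ and $\nu_q(g'(x))$ are therefore at least $k-B'$, for a constant $B'$. By \eqref{eq:min} we get $g'(x)\geq\eta^{k-B'}$. Since $\int_0^1g'(x)\,dx=1$, this happens on a subset of $[0,1]$ of measure at most $\eta^{B'-k}$.
\end{proof}

\subsection{The loops}

We need five elements of $G$ with prescribed behaviour near a point.

\begin{lemma}\label{lem:elements}
There are a point $o\in A\cap(0,1)$, an integer $d>0$, a number $\rho>0$ with $[o-\rho,o+\rho]\subset(0,1)$, and elements $D_0,D_+,D_-\in G$ such that
\[
D_0(o+t)=o+\eta t,\qquad D_\pm(o+t)=o\pm d+s_\pm t\qquad\text{for }|t|\leq\rho,
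\]
where $s_\pm\in\lambda^{\pm d}\eta^\ZZ\cap[1,\eta)$.

Moreover, put $r=\rho/\eta^2$. There are integers $e'>e>0$, a number $\rho'\in(0,r/2)$, and elements $T,T'\in G$ with the following properties:
\begin{itemize}
\item on $[o-\rho,o+\rho]$, the map $T$ is the translation by $b=(\eta-1)\eta^{-e}$, and $b\leq r/10$;
\item on $[o-\rho',o+\rho']$, the map $T'$ is the translation by $b'=(\eta-1)\eta^{-e'}$, and $T'$ is supported in $(o-r/2,o+r/2)$.
\end{itemize}
\end{lemma}

\begin{proof}
It is enough to find such elements in $\Gamma^0$. By Lemma~\ref{lem:local} we can then multiply each of them on the right by an element supported in a short interval, so that the product lies in $[\Gamma^0,\Gamma^0]\leq G$. We place the short interval away from where the map is prescribed and, in the case of $T'$, inside $(o-r/2,o+r/2)$.

Since $\Omega$ is dense, it contains points $o+j$ and $o'+j'$ with $o,o'\in(0,1)$, integers $j<j'$, and $\theta(o)=\theta(o')$. An element of $H$ sends $o'$ to $o$, so $o+j'\in\Omega$ as well. Hence some $g\in\Gamma^0$ satisfies $g(o)=o+d$, with $d=j'-j$. Its one-sided slopes at $o$ lie in $\lambda^d\eta^\ZZ$. By Lemma~\ref{lem:transitive}, the elements of $H$ that fix $o$ realize all pairs of one-sided slopes in $\eta^\ZZ$ at $o$. This gives $D_0$, and composing such elements with $g^{\pm1}$ gives $D_\pm$. We take $\rho\in A$ small enough.

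Finally $\theta(b)=\theta(b')=0$. So, once $e$ and $e'$ are large and $\rho'\in A$ is small, Lemma~\ref{lem:transitive} extends the two translations to elements of $H$ as required.
\end{proof}

We may assume that these five elements are among the generators of $G$. Define words $W_m^+$ and $W_m^-$ as follows. The words $W_0^\pm$ are empty, and $W^\pm_{m+1}$ is whichever of $D_\pm W_m^\pm$ and $D_0^{-1}D_\pm W_m^\pm$ has slope in $[1,\eta)$ at $o$. These words have length at most $2m$. By induction, every terminal subword of $W_m^\pm$ acts on $[o-r,o+r]$ by
\begin{equation}\label{eq:suffix}
o+t\mapsto o+j+st,\qquad s\in\lambda^j\eta^\ZZ\cap[1,\eta^2),
\end{equation}
where the integer $j$ is nonnegative for $W_m^+$ and nonpositive for $W_m^-$. Let $s_m^\pm\in\lambda^{\pm md}\eta^\ZZ\cap[1,\eta)$ be the slope of the whole word. Put
\[
u=(W_m^+)^{-1}\,T\,W_m^+,\qquad v=(W_m^-)^{-1}\,T\,W_m^-,\qquad z=(W_m^+)^{-1}\,T'\,W_m^+,
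\]
and
\[
X=b/s_m^+,\qquad Y=b/s_m^-,\qquad Z=b'/s_m^+ .
\]
We have $0<X,Y\leq r/10$. On $[o-9r/10,o+9r/10]$, the elements $u^{\pm1}$ and $v^{\pm1}$ act as the translations by $\pm X$ and $\pm Y$. So the commutator $[u,v]=v^{-1}u^{-1}vu$ is the identity on $[o-r/2,o+r/2]$. The element $z$ is supported in that interval, and therefore
\[
w_m=z^{-1}\,[u,v]^{-1}\,z\,[u,v]
\]
represents the identity. Its length is $O(m)$.

\begin{proposition}\label{prop:loop}
Suppose that $k\geq\max\{B+2,e'+1\}$ and $md\min\{\alpha,\beta\}>k$. Then $I_x(w_m)=1$ for all $x\notin A$ with $|x-o|\leq\rho'/\eta$.
\end{proposition}

\begin{proof}
Near $x$, the element $z$ is the translation by $Z$, and $x+Z\in(o-r/2,o+r/2)$. Read from right to left, the loop $w_m$ consists of the ten segments
\[
u,\ v,\ u^{-1},\ v^{-1},\ z,\ v,\ u,\ v^{-1},\ u^{-1},\ z^{-1}.
\]
The germs at $x$ of their successive endpoints are the translations by
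\[
0,\ X,\ X+Y,\ Y,\ 0,\ Z,\ Z+Y,\ Z+X+Y,\ Z+X,\ Z,\ 0 .
\]

At any vertex of a segment $u^{\pm1}$ or $z^{\pm1}$, the derivative at $x$ is one of the slopes $s$ in \eqref{eq:suffix}, with $j\geq0$. By \eqref{eq:slopes} it satisfies $\nu_q(s)<2\leq k-B$. By Lemma~\ref{lem:edge}, $\psi_x$ is constant on these segments, so they contribute nothing to $I_x$. On a segment $v^{\pm1}$ we have $j\leq0$ instead, so $\nu_p(s)<2$ and $\varphi_x$ is constant. Such a segment contributes the value of $\varphi_x$ times the total change of $\psi_x$.

It remains to evaluate $\varphi_x$ and $\psi_x$ at the endpoints. For the translation by $\mu$ we have $\xi_x=-\mu$. Both $\nu_p$ and $\nu_q$ take the value $-e$ on $b$, and the value $-e'$ on $b'$ and on $b+b'$. By \eqref{eq:slopes},
\[
\nu_p(s_m^+)>k,\qquad\nu_q(s_m^+)<1,\qquad\nu_p(s_m^-)<1,\qquad\nu_q(s_m^-)>k.
\]
Hence each of $X$, $Z$ and $X+Z$ has $\nu_p<-k$ and $\nu_q\geq-k$, whereas $\nu_p(Y)\geq-k$ and $\nu_q(Y)<-k$.

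So, among the translations listed above, $\varphi_x$ equals $1$ only for $0$ and $Y$. The only segment $v^{\pm1}$ with $\varphi_x=1$ is the one from $Y$ to $0$, and along it $\psi_x$ goes from $0$ to $1$.
\end{proof}

For every large $k$ we can satisfy the hypotheses with $m=O(k)$. Propositions~\ref{prop:area} and~\ref{prop:loop} then give a word of length $O(k)$ whose area is at least $2\varepsilon\rho'\eta^{k-1}$. Thus $2^N\preccurlyeq\delta_G(N)$. Together with Section~\ref{sec:coabelian}, this proves Theorem~\ref{thm:B}. Since $n$ and $n+1$ are coprime and greater than $1$, the number $n$ is not a rational power of $n(n+1)$, and Theorem~\ref{thm:A} follows.

\section{Final remarks}\label{sec:remarks}

In $T_\eta$ the stabilizer of a point is undistorted, and this is an ingredient of the quadratic bound in \cite{Migliorini}. Under the hypothesis of Theorem~\ref{thm:B}, the stabilizer $H$ is instead exponentially distorted in $\Gamma$. The upper bound is Lemma~\ref{lem:length}. For the lower bound, the element $z$ lies in $H$ and has length $O(k)$ in $\Gamma$. On an interval of fixed length it is the translation by $Z\notin A_k$, so any pair of subdivisions representing it has at least a constant times $\eta^k$ intervals. This number is bounded linearly in terms of the word length in $F_\eta$ \cite{BCS}.

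The size of the Dehn function does not reflect any difficulty of the word problem. A word of length $N$ represents a map with $O(N)$ affine pieces modulo $\ZZ$, whose coefficients have $O(N)$ digits, so one can decide in polynomial time whether it is trivial. The exponential cost comes from the fact that each relation affects only a small part of the line, in the sense of Proposition~\ref{prop:area}.

Since the groups $Q_n$ are of type $F_\infty$, they also have higher-dimensional Dehn functions, which we have not computed. It would also be interesting to find a finitely presented simple group of homeomorphisms of the line whose Dehn function is polynomial.

\end{document}
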